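\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{claim*}{Claim}
\newenvironment{claimproof}{\begin{proof}[Proof of the Claim]}{\end{proof}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\acl}{\operatorname{acl}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\stp}{\operatorname{stp}}
\newcommand{\Cb}{\operatorname{Cb}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\Q}{\mathbb Q}
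\newcommand{\tV}{\widetilde V}

\title{Definable groups and the failure of the canonical base property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an uncountably categorical structure, interpretable in the complex field, which fails the canonical base property although all its interpretable groups are algebraic. Thus the canonical base property is strictly stronger than its group version. The structure transfers internality on intersections but not on quotients, which answers a question of Loesch. We also show that, over a pure field of characteristic zero, the only obstruction to connected groups being central-by-internal is the counterexample of Hrushovski, Palac\'in and Pillay. Finally, Loesch's additive covers are pairwise not bi-interpretable, and every stable theory of finite rank without the canonical base property interprets an infinite group.
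\end{abstract}

\maketitle

\section{Introduction}

In a one-based stable theory, canonical bases are algebraic over a single realization, and Hrushovski and Pillay \cite{HP87} showed how strongly this constrains definable groups. A stable theory of finite rank has the \emph{canonical base property} (CBP) if $\stp(\Cb(a/B)/a)$ is always almost internal to the family of minimal types. The property was established for differential fields by Pillay and Ziegler \cite{PZ03} and named by Moosa and Pillay \cite{MP08}. It too has consequences for groups. One is the \emph{group version of the CBP}: a stationary type with finite stabilizer in a definable group is almost internal. This is the form used in \cite{PZ03} for the function field Mordell--Lang conjecture. Another, due to Kowalski and Pillay \cite{KP06}, is that $G/Z(G)$ is almost internal for every connected definable group $G$.

Chatzidakis \cite{zC12} found two consequences which do not mention groups. In Loesch's terminology \cite{mL20,mL21}, a theory \emph{transfers internality on intersections} if almost internality of $\stp(e/C)$ implies that of $\stp(e/\acl(e)\cap\acl(C))$. It \emph{transfers internality on quotients} if almost internality of $\stp(e/C_1)$ and $\stp(e/C_2)$ implies that of $\stp(e/\acl(C_1)\cap\acl(C_2))$.

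Hrushovski, Palac\'in and Pillay \cite{HPP13} gave the first structure without the CBP. In the presentation of \cite{mL20}, it is the ring $\mathbb C[\varepsilon]/(\varepsilon^2)$ together with its residue field, and it is denoted by $\M_1$. Further examples are Loesch's additive covers $\M_n$ \cite{mL21}, the CM-trivial structure of Blossier and Jimenez \cite{BJ22}, and the rings and groups of Loesch and Palac\'in \cite{LP23}. All of them are built from derivations, and in all of them the failure of the CBP can be seen in a definable group. Our main result is that the CBP can fail for a different reason.

\begin{theoremA}[Theorem \ref{T:Main}]
There is an uncountably categorical structure $\NN$, interpretable in $\mathbb C$ and with a pure algebraically closed field $P$ as a sort, such that:
\begin{enumerate}[(a)]
\item $\NN$ does not have the CBP;
\item every group interpretable in $\NN$ is definably isomorphic to an algebraic group over $P$, so the group version of the CBP holds;
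\item $\NN$ transfers internality on intersections, but not on quotients.
\end{enumerate}
\end{theoremA}

Part (c) answers \cite[Question 1]{mL20} negatively. The construction rests on an algebraic graph on $\mathbb C^3$ in which every vertex has a curve of neighbours, yet every finite set of transcendental vertices spans at most twice as many edges as it has elements. We prove this with heights, and then use it much as one uses a predimension inequality in \cite{eH93}.

For the theorem of Kowalski and Pillay the situation is the opposite: there is exactly one obstruction. We say that a theory \emph{contains} a structure if it interprets a model of the theory of that structure and induces no additional definable sets on it.

\begin{theoremB}[Theorem \ref{T:KP}]
Let $T$ be an uncountably categorical theory which defines a pure algebraically closed field $P$ of characteristic zero. Then $G/Z(G)$ is almost $P$-internal for every connected definable group $G$ if and only if $T$ does not contain $\M_1$.
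\end{theoremB}

That derivations account for non-algebraic homomorphisms of algebraic groups is a theme going back to Borel and Tits \cite{BT73}. Theorem B may also be read as a converse to the characteristic zero constructions of \cite{LP23}.

We settle two further questions along the way. Blossier and Jimenez \cite[Introduction]{BJ22} ask for a structure without the CBP which interprets no infinite group. There is none of finite rank (Proposition \ref{P:NoGroup}), so the groups in Theorem A cannot be removed altogether. Loesch \cite[Section 4]{mL21} asks whether the covers $\M_n$ are bi-interpretable. They are pairwise not, although each contains $\M_1$ (Theorem \ref{T:Mn}).

\section{Groups, commutators and derivations}\label{S:Groups}

We work in a saturated model $\mathfrak M$ of a stable theory $T$ of finite Lascar rank. Tuples, $\acl$ and $\dcl$ are taken in $\mathfrak M^{\rm eq}$, and definable means definable in $\mathfrak M^{\rm eq}$ with parameters. We use \cite{aP96,bP01} for stability theory and \cite{mB17} for algebraic groups.

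If the non-locally modular minimal types are non-orthogonal to $\emptyset$, the next result follows from \cite{HPP13,PP17}. The argument which removes this assumption is close to Chatzidakis' analysis of canonical bases \cite[Section 1]{zC12}.

\begin{proposition}\label{P:NoGroup}
If $T$ has no infinite definable group, then it has the CBP.
\end{proposition}
\begin{proof}
For a finite tuple $c$, let $\mathcal J(c)$ be the set of non-orthogonality classes of minimal types which are non-orthogonal to $\stp(c/D)$ for some $D$. Take a semi-minimal analysis $\emptyset=c_0\subseteq\dots\subseteq c_l$ of $c$. Thus $\acl(c_l)=\acl(c)$, and each $\stp(c_{i+1}/c_i)$ is non-algebraic and almost internal to a single class $\kappa_i$. A minimal type non-orthogonal to $\stp(c/D)$ is non-orthogonal to some $\stp(c_{i+1}/Dc_i)$, so it lies in $\kappa_i$. Hence $\mathcal J(c)$ is finite, and each of its members is fixed by $\Aut(\mathfrak M/\acl(c))$.

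Let $b$ be a finite tuple interalgebraic with $\Cb(a/b)$. It is algebraic over realizations $a_1,\dots,a_n$ of $\stp(a/b)$, so $\mathcal J(b)\subseteq\bigcup_i\mathcal J(a_i)$. Conjugating $a_i$ to $a$ over $\acl(b)$ gives $\mathcal J(b)\subseteq\mathcal J(a)$. Choose a model $M\supseteq\acl(a)$ and minimal types $q_1,\dots,q_r$ over $M$ representing $\mathcal J(b)$. Conjugation over $\acl(a)$ preserves their classes, so we may take $M$ independent from $b$ over $a$. Let $Q$ be the set of realizations of the $q_j$. It suffices to show that $b\in\acl(MQ)$.

Otherwise, the type of $b$ over $B=\acl(Mb)\cap\acl(MQ)$ is non-algebraic, and therefore non-orthogonal to some $q_j$. By \cite[Section 7.4]{aP96}, there is $b'\in\dcl(Bb)\setminus B$ whose type over $B$ is $Q$-internal, and the binding group of this type is type-definable. It is infinite, because $b'\notin\acl(BQ)$. In a stable theory, a type-definable group is contained in a definable one, so we have a contradiction.
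\end{proof}

\medskip
\textbf{For the rest of this section, $T$ is uncountably categorical and $P$ is a $\emptyset$-definable algebraically closed field of characteristic zero which is pure: all definable subsets of its powers are constructible.}
\medskip

Internality always refers to $P$. We write $P_C=\acl(C)\cap P$. The following consequences of stable embeddedness are standard, see \cite[Appendix]{CH99}.

\begin{fact}\label{F:SE}
Let $C$ be a small set.
\begin{enumerate}[(a)]
\item The orbit of a tuple $e$ under $\Aut(\mathfrak M/CP)$ is the set of realizations of $\tp(e/CP)$, and is type-definable. If it is a singleton, then $e\in\dcl(CP)$.
\item For tuples in $P$, types and independence over $\acl(C)$ are those of the field over $P_C$. Every field automorphism of $P$ over $P_C$ extends to an automorphism of $\mathfrak M$ over $\acl(C)$.
\end{enumerate}
\end{fact}

We let $M_0$ be a small model over which the objects under discussion are defined, and put $\Gamma=\Aut(\mathfrak M/M_0P)$. By (a) and compactness, \emph{an $M_0$-definable set is internal if and only if $\Gamma$ fixes it pointwise}.

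\begin{fact}[\cite{bP01,mB17}]\label{F:Groups}\leavevmode
\begin{enumerate}[(a)]
\item An internal group is definably isomorphic to an algebraic group, and an infinite internal field to $P$. Definable homomorphisms of algebraic groups are algebraic. In particular, definable additive maps between vector groups are linear, and definable subgroups of vector groups are subspaces.
\item Every infinite definable group has an infinite internal quotient.
\item If $G$ is connected and $X\subseteq G$, then $[X,G]$ is definable and connected. A group generated by connected definable subgroups is a product of finitely many of them.
\item There are only countably many algebraic homomorphisms from a connected algebraic group to a semiabelian variety. By saturation, every definable family of them is finite.
\end{enumerate}
\end{fact}

\begin{lemma}\label{L:N}
Let $G$ be a connected definable group.
\begin{enumerate}[(a)]
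\item There is a smallest definable normal subgroup $N(G)$ with internal quotient, and it is connected.
\item The quotient $G/Z(G)$ is internal if and only if the derived group $G'$ is.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Existence follows from the descending chain condition. Dividing by $N(G)^0$, we may assume that $N(G)$ is finite, hence central and contained in $M_0$. For $\gamma\in\Gamma$, the map $g\mapsto\gamma(g)g^{-1}$ induces an abstract homomorphism $G/N(G)\to N(G)$. It is trivial, since a connected algebraic group in characteristic zero is generated by divisible subgroups. So $G$ is internal and $N(G)=1$.

(b) If $G/Z(G)$ is internal, then $\Gamma$ fixes all commutators. Conversely, $Z(G)$ is the centralizer of finitely many $h_i\in G(M_0)$. If $G'$ is internal, then $\Gamma$ fixes every $gh_ig^{-1}$, so $\gamma(g)\in gZ(G)$ for all $\gamma\in\Gamma$.
\end{proof}

An \emph{extension} is a definable commutative group $S$ with a definable exact sequence $0\to P\to S\xrightarrow{\pi}P\to0$. Each $\gamma\in\Gamma$ acts on it by $s\mapsto s+f_\gamma(\pi s)$ for an additive map $f_\gamma\colon P\to P$. For $\alpha\in P$, set
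\[
\Delta_\alpha S=\{(s,s')\in S^2\mid \pi s'=\alpha\,\pi s\}\big/\{(u,\alpha u)\mid u\in P\}.
\]
This is an extension, with maps $u\mapsto(0,u)$ and $(s,s')\mapsto\pi s$. The automorphism $\gamma$ acts on it through the additive map
\[
\Delta_\alpha f_\gamma\colon\beta\mapsto f_\gamma(\alpha\beta)-\alpha f_\gamma(\beta).
\]

Loesch showed that an additive cover of $\mathbb C$ whose automorphisms over $P$ are exactly the derivations defines the multiplication of $\M_1$ \cite[Theorem B]{mL20}. We need a version for extensions in an arbitrary ambient theory.

\begin{proposition}\label{P:Recognition}
Let $S$ be an extension such that the maps $f_\gamma$, for $\gamma\in\Gamma$, are derivations, not all zero. Then $T$ contains $\M_1$.
\end{proposition}
\begin{proof}
For $\alpha\in P$, let $R_\alpha$ be the set of definable endomorphisms of $S$ which induce multiplication by $\alpha$ on both the subgroup $P$ and the quotient $P$. The set $R_0$ consists of the maps $s\mapsto u\,\pi(s)$ with $u\in P$.

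We have $\Delta_\alpha f_\gamma(\beta)=\beta f_\gamma(\alpha)$, which vanishes if $\gamma$ fixes a point of $S$ above $\alpha$. So $\Delta_\alpha S$ is internal. It is then a commutative unipotent algebraic group, hence a vector group, and it splits. The preimage in $S^2$ of a definable complement to $P$ is the graph of an element of $R_\alpha$. Thus each $R_\alpha$ is a coset of $R_0$. By saturation, instances of finitely many formulas define all elements of $R=\bigcup_\alpha R_\alpha$, so $R$ is an $M_0$-definable ring. It maps onto $P$ with kernel $R_0\cong P$, which is central and of square zero. The ring commutator induces a definable alternating biadditive map $P\times P\to P$. This map is bilinear, hence zero, so $R$ is commutative. Evaluation at a point above $1$ is a definable bijection $R\to S$, so $R$ is not internal.

Put $k=P\cap M_0$. Choose a coefficient field of the local ring $R(M_0)$ and extend it to one of $R$. This identifies $R$ with $P[\varepsilon]/(\varepsilon^2)$ and $R(M_0)$ with $k[\varepsilon]$. So $(R,P)$ is a saturated model of the theory of $\M_1$. Its automorphisms over $k[\varepsilon]\cup P$ are given by the $k$-derivations of $P$. Let $D_\gamma$ be the derivation corresponding to $\gamma\in\Gamma$.

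\begin{claim*}
On any finite set, every $k$-derivation of $P$ agrees with some $D_\gamma$.
\end{claim*}
\begin{claimproof}
It suffices to show that, for $\alpha_1,\dots,\alpha_m$ algebraically independent over $k$, the tuples $(D_\gamma\alpha_i)_i$ fill $P^m$. They form a type-definable, hence definable, subgroup, and thus a subspace. If it is proper, then for some $j$ every $D_\gamma$ which vanishes at $\alpha_1,\dots,\alpha_{j-1}$ also vanishes at $\alpha_j$. Conjugating over $M_0,\alpha_1,\dots,\alpha_{j-1}$, we see that every such $D_\gamma$ vanishes at all elements transcendental over $k(\alpha_1,\dots,\alpha_{j-1})$, and so is zero. Therefore $R$ is fixed pointwise by the stabilizer in $\Gamma$ of a finite tuple. This makes $R$ internal, a contradiction.
\end{claimproof}

Let $\theta$ be an automorphism of the $\M_1$-structure $(R,P)$ over $k[\varepsilon]$. Its restriction to $P$ extends to some $\sigma\in\Aut(\mathfrak M/M_0)$. Then $\sigma^{-1}\theta$ is given by a $k$-derivation, so by the Claim $\theta$ is elementary over $M_0$ in the sense of $T$. Hence tuples of $(R,P)$ with the same $\M_1$-type over $k[\varepsilon]$ have the same type over $M_0$. By compactness, every $M_0$-definable relation on $(R,P)$ is definable in the $\M_1$-structure. Stable embeddedness extends this to arbitrary parameters.
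\end{proof}

\begin{theorem}\label{T:KP}
The following are equivalent.
\begin{enumerate}[(1)]
\item $T$ contains $\M_1$.
\item For some connected definable $G$, the group $G/Z(G)$ is not almost internal.
\item For some connected definable $G$, the group $G/Z(G)$ is not internal.
\item For some connected definable $G$, the group $G'$ is not internal.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). The field of the copy of $\M_1$ is strongly minimal, so it is internal by Fact \ref{F:Groups}(b) and Lemma \ref{L:N}(a), and hence definably isomorphic to $P$. Its ring $R$ is not almost internal \cite[Lemma 3.4]{HPP13}. The Heisenberg group over $R$ has central quotient $R^2$, which gives (2). Clearly (2) implies (3), and (3) is equivalent to (4) by Lemma \ref{L:N}.

Let now $G$ be of least rank as in (3). Put $N=N(G)$ and $\bar G=G/N$, a connected algebraic group. Let $A\leq G'$ be minimal among the infinite connected definable normal subgroups of $G$. Since $N(A)$ is connected, proper in $A$ and normal in $G$, it is trivial, so $A$ is internal. Hence $g$ and $\gamma(g)$ act in the same way on $A$ for $\gamma\in\Gamma$. Thus $G/C_G(A)$ is internal, and $N$ centralizes $A$.

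By minimality of the rank, the central quotient and the derived group of $G/A$ are internal. So $[N,G]\leq A$, and $H=G'/A$ is a connected algebraic group. As $N$ is not central, we get $[N,G]=A$. In particular $A\leq N$, so $A$ is commutative, and we write it additively.

For $n\in N$, put $c_n(g)=[n,g]=ngn^{-1}g^{-1}\in A$. Then
\[
c_n(gh)=c_n(g)+g\cdot c_n(h)\qquad\text{and}\qquad c_{nn'}=c_n+c_{n'}.
\]
The first identity gives a definable homomorphism from $G$ to the internal group $A\rtimes G/C_G(A)$, which must be trivial on $N$. Hence $c_n$ factors through $\bar G$. For $\gamma\in\Gamma$, put $\varphi_\gamma(g)=\gamma(g)g^{-1}\in N$.

\begin{claim*}
We may identify $A$ with $P$, so that $G$ acts on it by a character $\chi$ of $\bar G$.
\end{claim*}
\begin{claimproof}
The unipotent part of $A$ is normal in $G$, so $A$ is a vector group or a semiabelian variety. In the second case, Fact \ref{F:Groups}(d) shows first that $G$ centralizes $A$, and then that there are only finitely many homomorphisms $c_n$. As $N$ is connected, it would be central. So $A$ is an irreducible rational representation of $\bar G$, and each $c_n\colon\bar G\to A$ is a morphism of varieties. By the Lie--Kolchin theorem, it remains to show that $\bar G$ is solvable.

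Let $\bar B\leq\bar G$ be the preimage of a Borel subgroup of the affine group $\bar G/Z(\bar G)^0$. It is connected and solvable, its conjugates cover $\bar G$, and $\bar G/\bar B$ is complete. Its preimage $B$ in $G$ is connected. Suppose $B\neq G$. Then $B/Z(B)$ is internal by minimality, so $n=\varphi_\gamma(b)$ centralizes $B$ for all $b\in B$ and $\gamma\in\Gamma$. The map $c_n$ therefore induces a morphism from $\bar G/\bar B$ to the affine variety $A$, and must be zero. Thus $n\in Z(G)$, which shows that the image of $B$ in $G/Z(G)$ is internal. But $G/Z(G)$ is a product of finitely many conjugates of this image, a contradiction.
\end{claimproof}

It follows that $G'$ centralizes $A$. Since $\Gamma$ fixes $A$ and $H$ pointwise, the restriction of $\varphi_\gamma$ to $G'$ induces an abstract homomorphism $\psi_\gamma\colon H\to P$. These homomorphisms vanish on $H(M_0)$. They are not all zero, because $G'$ is not internal.

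\begin{claim*}
All $\psi_\gamma$ factor through an $M_0$-definable vector quotient $Q$ of $H$. Moreover, $Q$ is spanned by elements $q\in Q(M_0)$ such that $\alpha\mapsto\psi_\gamma(\alpha q)$ is a derivation for every $\gamma\in\Gamma$.
\end{claim*}
\begin{claimproof}
Suppose first that $\chi\neq1$. Choose a cocharacter $\tau\colon P^\times\to\bar G$ with $\chi(\tau(t))=t^j$ and $j>0$. As $[N,G]=A$, the group $\bar G$ acts on $H$ by conjugation. Each $c_n$ induces a definable homomorphism $H\to P$. If $g\in G$ lifts $\tau(t)$, then applying $\gamma$ to a conjugate by $g$ gives
\[
\psi_\gamma(\tau(t)\cdot x)=t^j\psi_\gamma(x)+c_{\varphi_\gamma(g)}(\tau(t)\cdot x)\qquad(x\in H).\tag{$\clubsuit$}
\]
For $t=2$ we can take $g$ in $M_0$, and the last term disappears. So $\psi_\gamma$ factors through the cokernel $Q$ of the endomorphism $\tau(2)-2^j$ of $H/H'$. The torus acts trivially on the semiabelian quotient of $Q$ by its unipotent part. That quotient is thus killed by $2^j-1$, and is trivial. Hence $Q$ is a vector group. As $\tau(2)$ acts on it by $2^j$, each $\tau(t)$ acts by $t^j$.

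Now $(\clubsuit)$ shows that, for each $\alpha\in P$, the additive map $q\mapsto\psi_\gamma(\alpha q)-\alpha\psi_\gamma(q)$ is definable, hence linear. For $q\in Q(M_0)$ we have $\psi_\gamma(q)=0$, and we obtain
\[
\psi_\gamma(\alpha\beta q)-\alpha\psi_\gamma(\beta q)=\beta\psi_\gamma(\alpha q),
\]
as required.

Suppose now that $\chi=1$, so $A$ is central and each $c_n$ is a homomorphism. Expanding $\gamma([g,h])=[\varphi_\gamma(g)g,\varphi_\gamma(h)h]$ gives
\[
\psi_\gamma([g,h])=c_{\varphi_\gamma(g)}(h)-c_{\varphi_\gamma(h)}(g).\tag{$\spadesuit$}
\]
For $h\in G'$ both terms vanish, the second because $\varphi_\gamma(h)\in A$. So $\psi_\gamma$ factors through $Q=G'/[G,G']A$. The commutator induces a definable bimultiplicative map $b\colon\bar G\times\bar G\to Q$ whose image generates $Q$. By Fact \ref{F:Groups}(d) and connectedness, $b$ becomes trivial in every semiabelian quotient of $Q$. Hence $Q$ is a vector group.

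Let $L$ be the largest vector quotient of $\bar G$. Then $b$ induces a bilinear map $L\times L\to Q$, and each $c_n$ a linear form on $L$. The elements $q=b(u,v)$ with $u,v\in L(M_0)$ span $Q$. Let $g,h\in G$ lift $\alpha u$ and $\beta v$, and let $g_0,h_0\in G(M_0)$ lift $u$ and $v$. Applying $(\spadesuit)$ to $(g,h_0)$, $(g_0,h)$ and $(g,h)$ yields
\begin{gather*}
\psi_\gamma(\alpha q)=c_{\varphi_\gamma(g)}(v),\qquad \psi_\gamma(\beta q)=-c_{\varphi_\gamma(h)}(u),\\
\psi_\gamma(\alpha\beta q)=\beta\,c_{\varphi_\gamma(g)}(v)-\alpha\,c_{\varphi_\gamma(h)}(u).
\end{gather*}
Together these give the Leibniz rule.
\end{claimproof}

Choose $q$ as in the Claim such that the derivations are not all zero. The largest connected affine subgroup of $H$ maps onto $Q$, so $q$ lifts to a unipotent element. Hence $\alpha\mapsto\alpha q$ lifts to an injective algebraic homomorphism $P\to H$, which we may take over $M_0$. The preimage $S$ in $G'$ of its image is a central extension of $P$ by $A=P$. It is commutative, as its commutator is an alternating bilinear form on $P$. So $S$ is an extension with $f_\gamma(\alpha)=\psi_\gamma(\alpha q)$, and Proposition \ref{P:Recognition} gives (1).
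\end{proof}

\section{Linear covers}\label{S:Linear}

We now reduce internality in a class of covers to linear algebra. The passage from a cover to the dual of its automorphism group is modelled on \cite{AZ91}. Fix an uncountable algebraically closed field $F$ of characteristic zero, for instance $\mathbb C$.

\begin{definition}\label{D:Linear}
A \emph{linear cover} $\M$ has two sorts, $P=F$ and $S=F^l\times F^d$. It carries the field structure on $P$, the projection $\pi\colon S\to P^l$, the action $\star$ of $P^d$ on $S$ by translation of the second factor, and finitely many relations of the form
\[
\Big\{\big((a_1,f_1),\dots,(a_r,f_r)\big)\in S^r\ \Big|\ \bar a\in Z\text{ and }\sum_i\lambda_i(\bar a)\cdot f_i=0\Big\}.
\]
Here $Z$ is constructible over $\Q$, and the maps $\lambda_i\colon Z\to F^d$ are polynomial over $\Q$.
\end{definition}

A linear cover is interpretable in $F$ without parameters. So it is saturated and $\omega$-stable, and $P$ is pure. The fibers of $\pi$ are internal, so $\M$ is analysable in $P$ and therefore uncountably categorical.

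Let $\tV=\bigoplus_{a\in F^l}F^d$, and write $u[a]$ for the vector $u$ in the summand indexed by $a$. Let $V$ be the quotient of $\tV$ by the span of all vectors $\sum_i\lambda_i(\bar a)[a_i]$ with $\bar a\in Z$, as we run through the relations of $\M$. An automorphism over $P$ translates each fiber, and the relations say precisely that
\[
\Aut(\M/P)=\operatorname{Hom}_F(V,F).
\]
For an algebraically closed subfield $A$, put
\[
\tV_A=\bigoplus_{a\in A^l}A^d\qquad\text{and}\qquad\tV(A)=\bigoplus_{a\in A^l}F^d.
\]
Their images in $V$ are denoted by $V_A$ and $V(A)$. Thus $V(A)$ is the $F$-span of $V_A$.

\begin{proposition}\label{P:Linear}
Let $e$ be an imaginary of a linear cover $\M$.
\begin{enumerate}[(a)]
\item The stabilizer of $e$ in $\Aut(\M/P)$ is the annihilator of a unique finite-dimensional subspace $W(e)$ of $V$. The orbit of $e$ is definable, of rank $\dim W(e)$.
\item The space $W(e)$ is spanned by vectors of $V_{P_e}$.
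\item The type $\stp(e/C)$ is almost internal if and only if $W(e)\subseteq V(P_C)$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Write $e=h(s,p)$, with $h$ a $\emptyset$-definable function, $s\in S^r$ and $p$ a tuple in $P$. Let $V_0$ be the image in $V$ of the summands indexed by the $\pi(s_i)$. The group $\Aut(\M/P)$ moves $s$ through a subspace of $P^{dr}$ which is dual to $V_0$. The stabilizer of $e$ in this subspace is a definable subgroup, hence a subspace. Both assertions follow.

For the other parts, we describe finite lists of vectors of $\tV$ by tuples $p$ in $F$, which enumerate their indices and coefficients in a fixed format. Let $\langle p\rangle$ be the span of these vectors in $V$. An inclusion $\langle p\rangle\subseteq\langle q\rangle$ is witnessed by finitely many defining relations of $V$, so it is equivalent to a disjunction of field formulas in $p,q$. Finite satisfiability therefore gives the following.
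\begin{itemize}
\item[$(\dagger)$] If $p$ and $q$ are independent over an algebraically closed field $A$ and $\langle p\rangle\subseteq\langle q\rangle$, then $\langle p\rangle\subseteq\langle q'\rangle$ for some $q'$ in $A$. The same holds for equality.
\end{itemize}

(b) Every automorphism $\tau$ of $\M$ is the composite of a field automorphism $\sigma$, acting coordinatewise, and an element of the commutative group $\Aut(\M/P)$. Hence $W(\tau e)=\sigma W(e)$. Write $W(e)=\langle p\rangle$, and let $q$ be an independent conjugate of $p$ over $P_e$. By Fact \ref{F:SE}, the tuples $p$ and $q$ are conjugate over $e$, so $\langle q\rangle=\langle p\rangle$. Now apply $(\dagger)$.

(c) If $W(e)\subseteq V(P_C)$, then $W(e)$ lies in the image of finitely many summands whose indices $a_i$ are in $\acl(C)$. Choose $s_i\in\pi^{-1}(a_i)$, with $s=(s_i)_i$ independent from $e$ over $C$. Every automorphism fixing $s$ and $P$ fixes $e$. So $e\in\dcl(sP)$, and $\stp(e/C)$ is internal.

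Conversely, suppose that $e\in\acl(e'P)$ for a finite tuple $e'$ independent from $e$ over $C$. The stabilizer of $e'$ in $\Aut(\M/P)$ is divisible, and the orbit of $e$ under it is finite. So it fixes $e$, that is, $W(e)\subseteq W(e')$. By (b), we have $W(e)=\langle p\rangle$ and $W(e')=\langle q\rangle$ with $p$ in $P_e$ and $q$ in $P_{e'}$. These tuples are independent over $C$, hence over $P_C$, and $(\dagger)$ gives $W(e)\subseteq V(P_C)$.
\end{proof}

\begin{example}\label{E:Mn}
The structure $\M_n$ of \cite[Definition 4.3]{mL21} is the linear cover with $l=d=1$ whose relations are the graph of addition on $S=F^2$ and
\[
\bigwedge_{i=1}^{n+1}a_i=a_1^i\quad\text{and}\quad\sum_{i=1}^{n+1}\binom{n+1}{i}(-a_1)^{n+1-i}f_i=0.
\]
For $n=1$ it is interdefinable with the ring of dual numbers.

View $F\otimes_\Q F$ as an $F$-space through the left factor. Let $I$ be the kernel of multiplication. It is spanned by the elements $\delta\alpha=1\otimes\alpha-\alpha\otimes1$. An additive map $f\colon F\to F$ defines a linear form $\tilde f(\alpha\otimes\beta)=\alpha f(\beta)$. It gives an automorphism of $\M_n$ exactly when $\tilde f((\delta\alpha)^{n+1})=(-\alpha)^{n+1}f(1)$ for all $\alpha$. Setting $\alpha=1$ and polarizing, we see that this means $f(1)=0$ and $\tilde f(I^{n+1})=0$. Hence $V=I/I^{n+1}$, with $1[\alpha]$ corresponding to $\delta\alpha$.

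By Taylor expansion, if $(t_i)$ is a transcendence basis of an algebraically closed subfield $A$, then the monomials of degrees $1,\dots,n$ in the $\delta t_i$ form a basis of $V(A)$. So $\dim V(A)=\binom{r+n}{n}-1$ when $A$ has transcendence degree $r$.
\end{example}

\begin{theorem}\label{T:Mn}
The theory of $\M_n$ contains $\M_1$, but it does not contain $\M_m$ for $m>n$. In particular, the covers $\M_n$ are pairwise not bi-interpretable, even with parameters.
\end{theorem}
\begin{proof}
For the first assertion, let $n\geq2$. Take $t$ transcendental, put $k=\Q(t)^{\rm alg}$, and let $M_0$ be the model of $k$-points. An element of $\Gamma$ is a linear form $\tilde f$ on $V$ which vanishes on $V(k)$. It acts on the extension $\Delta_t^{n-1}S$ through
\[
\beta\mapsto\tilde f\big((\delta t)^{n-1}(1\otimes\beta)\big)=\tilde f\big((\delta t)^{n-1}\delta\beta\big).
\]
This is a derivation, since $\delta$ is one modulo $I^2$. It is non-zero for some $\tilde f$, because $(\delta t)^{n-1}\delta\beta\notin V(k)$ when $\beta\notin k$. So Proposition \ref{P:Recognition} applies.

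Suppose now that $\M_n$ contains a copy $(S^*,P^*)$ of $\M_m$, defined over a finite tuple $c$ in a small model $M_0$. As in the proof of Theorem \ref{T:KP}, the fields $P^*$ and $P$ are definably isomorphic, and hence are so over $M_0$. Choose $\alpha=(\alpha_1,\dots,\alpha_r)$ in $P^*$, generic and independent over $M_0$. Let $e$ consist of one point of $S^*$ above each monomial in $\alpha$ of degree $1,\dots,m$.

By Example \ref{E:Mn}, the automorphisms of the copy which fix $P^*$ and the points in $M_0$ act transitively on the product of these fibers. They are elementary over $M_0$ in $\M_n$, since no additional structure is induced. So the orbit of $e$ under $\Aut(\M_n/P)$ has rank at least $\binom{r+m}{m}-1$. On the other hand, $\stp(e/c\alpha)$ is internal, and $P_{c\alpha}$ has transcendence degree at most $r+\U(c)$. Proposition \ref{P:Linear} gives
\[
\binom{r+m}{m}-1\leq\dim W(e)\leq\binom{r+\U(c)+n}{n}-1
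\]
for every $r$, so $m\leq n$. Finally, bi-interpretable structures contain each other.
\end{proof}

\section{A cover without the CBP whose groups are algebraic}\label{S:New}

To a point $a=(x_a,y_a,z_a)$ of $F^3$ we attach the point $(x_a,y_a)$ of the plane and the polynomial
\[
q_a(X)=z_a+y_a^7X+x_a^7X^2.
\]

\begin{definition}
Distinct points $a$ and $b$ of $F^3$ are \emph{adjacent} if $y_b=q_a(x_b)$ and $y_a=q_b(x_a)$.
\end{definition}

Given $a$ and $x_b$, the first equation determines $y_b$, and the second then determines $z_b$. So distinct neighbours of $a$ have distinct first coordinates, and every value other than $x_a$ occurs as such a coordinate.

\begin{lemma}\label{L:Sparse}
Let $A$ be an algebraically closed subfield of $F$.
\begin{enumerate}[(a)]
\item If $Y\subseteq F^3$ is finite and not contained in $A^3$, then some point of $Y\setminus A^3$ has at most two neighbours in $Y$.
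\item If $J\subseteq F^3\setminus A^3$ is finite, then at most $2|J|$ edges have one end in $J$ and the other in $J\cup A^3$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Choose an algebraically closed field $k\supseteq A$ such that $K=k(Y)$ has transcendence degree one over $k$. Consider the height on projective space over $K$,
\[
h(u_0:\dots:u_r)=-\sum_v\min_i v(u_i),
\]
where $v$ runs through the normalized valuations of $K/k$. It is non-negative, and vanishes exactly on $k$-rational points. For $a\in Y$, put
\[
H(a)=h(1:x_a^7:y_a^7:z_a)\geq7\,h(1:x_a:y_a).
\]
Take $a\in Y$ with $H(a)$ maximal. Then $H(a)>0$, so $a\notin A^3$.

Suppose that $a$ has three neighbours $(x_i,y_i,z_i)$ in $Y$. The $x_i$ are distinct, so the $3\times4$ matrix with rows $(1,x_i,x_i^2,y_i)$ has rank three. Its kernel is spanned by $(z_a,y_a^7,x_a^7,-1)$, and also by the vector of its signed maximal minors. The valuation of a minor is at least the sum of the least valuations in the three rows. Therefore
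\[
H(a)\leq\sum_{i=1}^3h(1:x_i:x_i^2:y_i)\leq2\sum_{i=1}^3h(1:x_i:y_i)\leq\frac67H(a),
\]
a contradiction.

(b) In any non-empty finite set of such edges, (a) provides a vertex in $J$ of degree at most two. Remove it and use induction on $|J|$.
\end{proof}

For $b\in F^3$, put $\lambda(b)=(1,x_b,\dots,x_b^5)\in F^6$. By Vandermonde's determinant, the vectors $\lambda(b)$ attached to any six distinct neighbours of a point are linearly independent.

\begin{definition}\label{D:N}
The structure $\NN$ is the linear cover with $S=F^3\times F^6$ and the single relation
\[
R\big((a,f),(b,g)\big)\iff a\text{ is adjacent to }b\text{ and }\lambda(b)\cdot f+\lambda(a)\cdot g=0.
\]
\end{definition}

Its space $V$ is the quotient of $\tV$ by the span of the vectors
\[
\rho_{ab}=\lambda(b)[a]+\lambda(a)[b],
\]
one for each edge $ab$. A \emph{relation on} a finite set of edges $E$ is a sum $\rho=\sum_{ab\in E}c_{ab}\rho_{ab}$ with all $c_{ab}\neq0$. Its component at $a$ is $\sum_{b\,:\,ab\in E}c_{ab}\lambda(b)$. Hence:
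\begin{itemize}
\item[$(\ast)$] If the component of $\rho$ at a vertex of $E$ is zero, then that vertex has degree at least seven in $E$.
\end{itemize}

\begin{lemma}\label{L:Supports}
Let $k,A,B,C$ be algebraically closed subfields of $F$.
\begin{enumerate}[(a)]
\item If $a$ and $b$ are adjacent and neither lies in $B^3$, then the image of $\lambda(b)[a]$ is not in $V(B)$.
\item We have $V_A\cap V(B)\subseteq V(A\cap B)$.
\item Suppose that $A,B,C$ contain $k$, and that $A$ is independent over $k$ from each of $B$ and $C$. Then $V(A)\cap\big(V(B)+V(C)\big)=V(k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Suppose that $\lambda(b)[a]-\rho\in\tV(B)$ for a relation $\rho$ on $E$. We may discard the edges lying inside $B^3$. Let $Y$ be the set of vertices of $E$ other than $a$. By $(\ast)$, every point of $Y\setminus B^3$ has at least six neighbours in $Y$, so $Y\subseteq B^3$ by Lemma \ref{L:Sparse}(a). Thus all edges of $E$ join $a$ to $B^3$, and there are at most two of them. Comparing components at $a$ expresses $\lambda(b)$ through the vectors of at most two other neighbours of $a$, which is impossible.

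(b) Let $v\in V_A\cap V(B)$. Choose a representative $u\in\tV_A$ of $v$ and a relation $\rho$ on $E$ with $u-\rho\in\tV(B)$, so that $|E|$ is as small as possible. No edge of $E$ lies inside $B^3$. If $E$ is non-empty, Lemma \ref{L:Sparse}(a) gives a vertex $a\notin B^3$ of degree one or two in $E$. The component of $u$ at $a$ is
\[
u_a=\sum_{b\,:\,ab\in E}c_{ab}\lambda(b)\neq0,
\]
so $a\in A^3$ and $u_a\in A^6$. By linear independence, this is the only expression of $u_a$ through at most two neighbours of $a$. Hence $\Aut(F/A)$ permutes the pairs $(b,c_{ab})$ which occur in it, and their coordinates lie in $A$. For one such pair, replace $u$ by $u-c_{ab}\rho_{ab}\in\tV_A$ and remove $ab$ from $E$. This contradicts minimality. So $E$ is empty, and $u\in\tV_A\cap\tV(B)\subseteq\tV(A\cap B)$.

(c) One inclusion is clear. For the other, let $u\in\tV(A)$ and $w\in\tV(B)+\tV(C)$ be such that $u-w$ is a relation on $E$. Let $J$ be the set of vertices of $E$ outside $A^3\cup B^3\cup C^3$. Let $m$ count the edges of $E$ inside $J$, and let $m_A,m_B,m_C$ count those from $J$ to $A^3,B^3,C^3$ respectively. By $(\ast)$ and three applications of Lemma \ref{L:Sparse}(b),
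\[
7|J|\leq2m+m_A+m_B+m_C\leq(m+m_A)+(m+m_B)+(m+m_C)\leq6|J|.
\]
So $J$ is empty.

Next, no $a\in A^3\setminus k^3$ is adjacent to a point $b\in(B^3\cup C^3)\setminus k^3$. Indeed, the field type of $b$ over $k(a)$ is non-algebraic and finitely satisfiable in $k$. So $a$ would have infinitely many neighbours in $k^3$, against Lemma \ref{L:Sparse}(b).

Consequently, every edge of $E$ which meets $A^3\setminus k^3$ lies inside $A^3$. Subtract the corresponding terms $c_{ab}\rho_{ab}$ from $u$. The result is still in $\tV(A)$, and has the same image in $V$. At the points of $A^3\setminus k^3$ it has the same components as $w$, and these vanish because $A\cap B=A\cap C=k$. So it lies in $\tV(k)$.
\end{proof}

\begin{theorem}\label{T:Main}
The uncountably categorical structure $\NN$ has the following properties.
\begin{enumerate}[(a)]
\item The CBP fails.
\item Every definable group is internal, hence definably isomorphic to an algebraic group.
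\item Internality transfers on intersections, but not on quotients.
\end{enumerate}
\end{theorem}
\begin{proof}
Every minimal type is non-orthogonal to $P$, so almost internality to the minimal types is the same as almost internality to $P$. Choose adjacent points $a$ and $b$ with $x_a,y_a,x_b,y_b$ algebraically independent. The fields $A=\Q(a)^{\rm alg}$ and $B=\Q(b)^{\rm alg}$ have transcendence degree at most three. So $a\notin B^3$ and $b\notin A^3$, and in particular $x_b\notin A$.

(a) The points $s=(a,0)$ and $t=(b,0)$ of $S$ satisfy $R(s,t)$. Since $\NN$ is interpreted in $F$ without parameters, we have $P_s=A$ and $P_t=B$. Let $t_1,\dots,t_6$ be independent realizations of $\stp(t/s)$. Their projections are six distinct neighbours of $a$. Three of these determine $q_a$, and hence $a$ up to finitely many choices. Given $a$, the six conditions $R(s,t_i)$ determine $s$. So $s\in\acl(t_1,\dots,t_6)$. As $s$ is independent from $t_1,\dots,t_6$ over $\Cb(t/s)$, it is algebraic over this canonical base.

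Now $W(s)$ is the image of the whole summand indexed by $a$. Since $a$ has neighbours outside $B^3$, Lemma \ref{L:Supports}(a) gives $W(s)\not\subseteq V(B)$. By Proposition \ref{P:Linear}, the type $\stp(s/t)$ is not almost internal. Hence neither is $\stp(\Cb(t/s)/t)$.

(b) Let $G$ be a group defined over a finite tuple $c$ in a small model $M_0$, and put $k=P\cap M_0$. Let $g$ be generic in $G$ over $M_0$, and let $h$ be generic over $M_0g$. Then $g$ is independent over $M_0$ from each of $h$ and $gh$. Since $g\in\dcl(c,h,gh)$, we have $W(g)\subseteq W(c)+W(h)+W(gh)$. Proposition \ref{P:Linear}(b) and Lemma \ref{L:Supports}(c) yield
\[
W(g)\subseteq V(P_{M_0,g})\cap\big(V(P_{M_0,h})+V(P_{M_0,gh})\big)=V(k).
\]
The model $M_0$ meets every fiber above $k^3$, so $\Aut(\NN/M_0P)$ annihilates $V(k)$ and fixes $g$. Every element of $G$ is a product of two generic elements. So $G$ is fixed pointwise, and is internal.

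(c) Suppose that $\stp(e/C)$ is almost internal. By Proposition \ref{P:Linear}, the space $W(e)$ is spanned by vectors of $V_{P_e}\cap V(P_C)$. By Lemma \ref{L:Supports}(b), it is contained in $V(P_e\cap P_C)$. Hence $\stp(e/\acl(e)\cap\acl(C))$ is almost internal.

For quotients, let $e$ consist of $a$, $b$ and the canonical parameter of the set
\[
\{f\star s\mid f\in P^6\text{ and }\lambda(b)\cdot f=0\}.
\]
Then $W(e)$ is spanned by the image of $\lambda(b)[a]$, which equals that of $-\lambda(a)[b]$. So $W(e)\subseteq V(A)\cap V(B)$, and both $\stp(e/a)$ and $\stp(e/b)$ are almost internal. Neither $a$ nor $b$ lies in $(A\cap B)^3$, so $W(e)\not\subseteq V(A\cap B)$ by Lemma \ref{L:Supports}(a). Therefore $\stp(e/\acl(a)\cap\acl(b))$ is not almost internal.
\end{proof}

By (b), the theory of $\NN$ contains no additive cover whose sort $S$ fails to be almost internal. In particular, it contains none of the $\M_n$.

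One question is not settled here. We do not know whether Theorem \ref{T:KP} extends to the group version of the CBP: over a pure field of characteristic zero, does a type with finite stabilizer which is not almost internal force the theory to contain $\M_1$?

\end{document}
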